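\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Microcanonical measures via a replacement argument]{Microcanonical measures and K\"ahler--Einstein metrics via a replacement argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berman's theorem on the microcanonical measures attached to a big line bundle: points sampled uniformly from a low energy shell equidistribute towards the maximum entropy measure, which is the volume form of a twisted K\"ahler--Einstein metric. The proof uses neither the large deviation principle for Gibbs measures nor the equivalence of ensembles. It rests on a law of large numbers for the energy of independent points, obtained by shuffling a Fekete configuration and resampling its points one at a time. The convergence turns out to be exponential also at the upper endpoint of the low energy region.
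\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main result of Berman's paper \cite{B25}, where twisted K\"ahler--Einstein metrics are constructed from random configurations of points of prescribed energy. The proof in \cite{B25} passes through the canonical ensemble. Here we estimate the volume of an energy shell directly, by comparison with independent points.

\subsection{Complex-geometric setup}

Throughout, $L$ is a big line bundle over a compact connected complex manifold $X$ of dimension $n$. We put $N=N_k:=\dim H^0(X,kL)$, and $N\to\infty$ always means $k\to\infty$. We fix a smooth Hermitian metric $\|\cdot\|$ on $L$, with normalized curvature form $\theta\in c_1(L)$. No positivity of $\theta$ is assumed. The compact space $\cP(X)$ of probability measures on $X$ is equipped with a metric $d$ inducing the weak topology, and we write $\pair{u}{\mu}:=\int_X u\,d\mu$.

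Call a measure \emph{tame} if it has a density in $L^p$, for some $p>1$, with respect to a smooth volume form. We fix a tame measure $dV$ whose density is positive almost everywhere, and set $\mu_0:=dV/\int_X dV$. This covers the volume forms with divisorial singularities of \cite{B25}, whose local densities are integrable functions $e^{-v}\prod_i|f_i|^{-2c_i}$ with $v$ bounded and $f_i$ holomorphic. Indeed, on a log resolution integrability amounts to finitely many strict linear inequalities in the $c_i$, and these persist when the $c_i$ are multiplied by a number $p$ close to $1$.

\subsubsection{Energy}

Let $\Psi_1,\dots,\Psi_N$ be a basis of $H^0(X,kL)$ that is orthonormal with respect to $(\|\cdot\|,dV)$. The energy per particle and the empirical measure of $x\in X^N$ are
\[
E^{(N)}(x):=-\frac1{Nk}\log\big\|\det\big(\Psi_i(x_j)\big)\big\|^2,\qquad
\delta_N(x):=\frac1N\sum_{i=1}^N\delta_{x_i}.
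\]
The macroscopic counterpart of $E^{(N)}$ is the pluricomplex energy $E:\cP(X)\to[0,\infty]$ of \cite{BBGZ}, recalled in Section \ref{sec:prelim}. Its minimum is $0$, and $e_0:=E(\mu_0)$ is finite. As in \cite{B25}, we exclude the degenerate case $e_0=0$.

\subsubsection{Entropy}

Let $D(\mu):=\int_X f\log f\,d\mu_0$ if $\mu=f\mu_0$, and $D(\mu):=\infty$ if $\mu$ is not absolutely continuous with respect to $\mu_0$. The entropy relative to $dV$ and the specific entropy are
\begin{equation}\label{eq:S}
S(\mu):=\log\int_XdV-D(\mu),\qquad S(e):=\sup\{S(\mu):\ E(\mu)=e\}.
\end{equation}
A measure realizing this supremum is a \emph{maximum entropy measure} of energy $e$.

\subsection{Main results}

For an open interval $I$, the \emph{microcanonical measure} $\mu^{(N)}_I$ is the restriction of $dV^{\otimes N}$ to $\{E^{(N)}\in I\}$, normalized to have mass one. It is defined when this set has positive volume. The following result is \cite[Theorem 1.1]{B25}, except that the estimate \eqref{eq:exp} is obtained there only for $e<e_0$.

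\begin{thm}\label{thm:main}
Let $e\in\,]0,e_0]$ and $\epsilon\in\,]0,\infty]$. Then $S(e)$ is finite, there is exactly one maximum entropy measure $\mu^e$ of energy $e$, and
\begin{equation}\label{eq:vol}
\lim_{N\to\infty}\frac1N\log\int_{\{e-\epsilon<E^{(N)}<e\}}dV^{\otimes N}=S(e).
\end{equation}
Moreover, for every $\delta>0$ there is a constant $C>0$ such that
\begin{equation}\label{eq:exp}
\mu^{(N)}_{]e-\epsilon,e[}\big\{d(\delta_N,\mu^e)\ge\delta\big\}\le C\exp(-N/C).
\end{equation}
In particular, $\delta_N\to\mu^e$ in probability.
\end{thm}

Taking expectations shows that the first marginals of the microcanonical measures also converge to $\mu^e$. The new ingredient in the proof is the following law of large numbers.

\begin{thm}\label{thm:lln}
If $\mu\in\cP(X)$ is tame, then $E(\mu)<\infty$ and
\[
\lim_{N\to\infty}\int_{X^N}\big|E^{(N)}-E(\mu)\big|\,d\mu^{\otimes N}=0.
\]
\end{thm}

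The link to K\"ahler geometry is the twisted K\"ahler--Einstein equation
\begin{equation}\label{eq:KE}
\Ric\omega+\beta\omega=\beta\theta+\Ric dV
\end{equation}
for a positive current $\omega\in c_1(L)$, understood as the Monge--Amp\`ere equation \eqref{eq:MA} below. For $\beta\ge0$, let $\mu_\beta$ be the normalized volume form of its solution. The next statement is the variational principle of \cite[Theorem 1.2]{B25}. Our proof of Theorem \ref{thm:main} does not use it, but we include a short proof at the end, since it identifies the limit.

\begin{thm}\label{thm:var}
On $]0,e_0]$ the function $S(e)$ is $C^1$, strictly increasing, strictly concave and equal to its concave envelope. Its derivative $\beta(e):=S'(e)$ is a decreasing homeomorphism from $]0,e_0]$ onto $[0,\infty[$, with inverse $\beta\mapsto E(\mu_\beta)$, and $\mu^e=\mu_{\beta(e)}$.
\end{thm}

\subsection{Relations to previous results}

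\subsubsection{The route through the canonical ensemble}

The proof in \cite{B25}, inspired by the case of point vortices \cite{CLMP}, starts from the large deviation principle of \cite{B17,B18} for the Gibbs measures with density proportional to $\exp(-\beta NE^{(N)})$. That principle has two ingredients. One is the theorem of Berman and Boucksom \cite{BB} on weighted transfinite diameters. The other is a submean inequality on the orbifolds $X^N/S_N$, which requires the Cheng--Yau gradient estimate and an argument of Li and Schoen, with the dependence on the dimension made explicit. The passage to the microcanonical ensemble in \cite[Sections 2--5]{B25} then uses the differentiability of the free energy, its Legendre duality with $S(e)$, the zero temperature limit of Monge--Amp\`ere equations and a criterion of G\"artner--Ellis type. A separate argument gives the convergence in probability at $e=e_0$.

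Of all this we keep only the Berman--Boucksom theorem (Theorem \ref{thm:BB}). It is a deterministic statement about minima, which serves to relate $E^{(N)}$ to $E$ and says nothing about the volume of energy shells. Apart from it, the proof of Theorem \ref{thm:main} uses the standard compactness properties of plurisubharmonic functions and the upper bound in Sanov's theorem.

\subsubsection{The mean energy and Lindeberg's method}

Theorem \ref{thm:lln} implies that the \emph{mean energy} $\int E^{(N)}d\mu^{\otimes N}$ converges to $E(\mu)$. This is elementary for pair interactions. For the energies considered here the existence of the limit is left open in \cite[Problem 4.10 and Section 6]{B17}, where the submean inequality is used to bypass it, and we know of no earlier proof.

Our argument borrows the device of exchanging random variables one at a time, which is due to Lindeberg \cite{L} and was adapted to exchangeable variables by Chatterjee \cite{Ch}. Those works control each exchange by a Taylor expansion, which is not available for the singular function $E^{(N)}$. The point here is that a one-sided estimate is enough, and that Hartogs' lemma provides it.

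\subsubsection{Other sources}

Lemma \ref{lem:gamma} is the Gamma-convergence of $E^{(N)}$ established in \cite{B17,B18}. We include a proof, which combines the equidistribution argument for Fekete points of \cite{BBW} with a finite dimensional variant of the Br{\o}ndsted--Rockafellar approximation \cite{BR}. Lemma \ref{lem:approx} is an elementary substitute for the energy approximation property used in \cite{B25}. The final step follows the classical pattern of Gibbs conditioning \cite{Cs,DZ}. For continuous energies, microcanonical limits were deduced from Sanov's theorem in \cite{ES,EHT}.

\section{General results on quasi-plurisubharmonic functions}

\subsection{Preliminaries}

Set $dd^c:=\frac{i}{2\pi}\partial\bar\partial$. Let $\PSH(X,\theta)$ be the set of $\theta$-psh functions, that is, of quasi-plurisubharmonic functions $u\not\equiv-\infty$ with $\theta_u:=\theta+dd^cu\ge0$. It contains $k^{-1}\log\|s\|^2$ for every non-zero $s\in H^0(X,kL)$. We give
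\[
\cU:=\{u\in\PSH(X,\theta):\ \sup\nolimits_Xu=0\}
\]
the $L^1$-topology and recall two standard facts (see \cite[Sections 3.2 and 4.1]{H} and \cite[Chapters 1 and 8]{GZ}):
\begin{itemize}
\item $\cU$ is compact, and its topology coincides with the $L^q$-topology for every $q\in[1,\infty[$.
\item (Hartogs' lemma) For $v\in C^0(X)$, the set $\{u\in\cU:\ u<v\text{ on }X\}$ is open in $\cU$.
\end{itemize}
If $\mu$ is tame, the first fact and H\"older's inequality show that the inclusion $\cU\to L^1(\mu)$ is continuous. In particular,
\begin{equation}\label{eq:Cmu}
C_\mu:=\sup_{u\in\cU}\pair{-u}{\mu}<\infty .
\end{equation}

\begin{lem}\label{lem:bracket}
Let $\mu\in\cP(X)$ be tame and $\eta>0$. There are $v_1,\dots,v_m\in C^0(X)$ such that
\[
\pair{u}{\nu}\le\pair{u}{\mu}+\eta+\sum_{l=1}^m|\pair{v_l}{\nu-\mu}|
\]
for all $\nu\in\cP(X)$ and all $u\in\PSH(X,\theta)\cup\{-\infty\}$.
\end{lem}

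\begin{proof}
The case $u\equiv-\infty$ is trivial, so after adding a constant we may assume $u\in\cU$. The sets
\[
O_v:=\{u\in\cU:\ u<v,\ \pair{v-u}{\mu}<\eta\},\qquad v\in C^0(X),
\]
are open. They cover $\cU$, because each $u\in\cU$ is $\mu$-integrable and is a strictly decreasing limit of continuous functions. Choose a finite subcover $O_{v_1},\dots,O_{v_m}$. If $u\in O_{v_l}$, then
$\pair{u}{\nu}\le\pair{v_l}{\nu}\le\pair{u}{\mu}+\eta+\pair{v_l}{\nu-\mu}$.
\end{proof}

\subsection{The replacement argument}

The function $\Phi:=-NE^{(N)}$ on $X^N$ is symmetric and upper semicontinuous. Since the determinant is a holomorphic section of $kL$ in each variable, $\Phi$ is $\theta$-psh or identically $-\infty$ in each variable when the others are fixed. Nothing else about $E^{(N)}$ is used in the next proposition. It says that independent points with law $\mu$ have, on average, asymptotically no more energy than any configurations approximating $\mu$.

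\begin{prop}\label{prop:replace}
Let $\mu\in\cP(X)$ be tame, and let $x^{(N)}\in X^N$ satisfy $\delta_N(x^{(N)})\to\mu$. Then
\[
\limsup_{N\to\infty}\int_{X^N}E^{(N)}d\mu^{\otimes N}\le\limsup_{N\to\infty}E^{(N)}(x^{(N)}).
\]
\end{prop}

\begin{proof}
Fix $\eta>0$ and take $v_1,\dots,v_m$ from Lemma \ref{lem:bracket}; they do not depend on $N$. Write $x=x^{(N)}$. Let $\sigma$ be a uniformly random permutation of $\{1,\dots,N\}$ and put $\xi_i:=x_{\sigma(i)}$. Let $y_1,\dots,y_N$ be random points with law $\mu$, independent of each other and of $\sigma$. As $\Phi$ is bounded from above, we may define
\[
a_j:=\Ex\,\Phi(y_1,\dots,y_j,\xi_{j+1},\dots,\xi_N)\in[-\infty,\infty[,\qquad 0\le j\le N.
\]
Then $a_N=\int\Phi\,d\mu^{\otimes N}$ and, by symmetry, $a_0=\Phi(x)$.

To compare $a_{j-1}$ with $a_j$, condition on $y_1,\dots,y_{j-1}$ and $\sigma(j+1),\dots,\sigma(N)$. These data determine the set $\{\sigma(1),\dots,\sigma(j)\}$, and hence both
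\[
u:=\Phi(y_1,\dots,y_{j-1},\,\cdot\,,\xi_{j+1},\dots,\xi_N)
\qquad\text{and}\qquad
\tau_j:=\frac1j\sum_{i=1}^j\delta_{\xi_i}.
\]
The conditional law of $\xi_j$ is $\tau_j$, and that of $y_j$ is $\mu$. Thus $a_{j-1}=\Ex\pair{u}{\tau_j}$ and $a_j=\Ex\pair{u}{\mu}$, so Lemma \ref{lem:bracket} gives
\begin{equation}\label{eq:step}
a_{j-1}\le a_j+\eta+\sum_{l=1}^m\Ex\,|\pair{v_l}{\tau_j-\mu}|.
\end{equation}
For $v\in C^0(X)$, the random variables $v(\xi_1),\dots,v(\xi_N)$ have mean $\pair{v}{\delta_N(x)}$ and variance at most $\|v\|_\infty^2$. They are exchangeable and their sum is constant, so their pairwise covariances are non-positive. Hence $\pair{v}{\tau_j}$ has variance at most $\|v\|^2_\infty/j$, and
\[
\Ex\,|\pair{v}{\tau_j-\mu}|\le|\pair{v}{\delta_N(x)-\mu}|+\|v\|_\infty/\sqrt j.
\]
Chaining the inequalities \eqref{eq:step} for $j=1,\dots,N$ and using $\sum_{j\le N}j^{-1/2}\le2\sqrt N$, we obtain
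\[
\int_{X^N}E^{(N)}d\mu^{\otimes N}\le E^{(N)}(x)+\eta+\sum_{l=1}^m\Big(|\pair{v_l}{\delta_N(x)-\mu}|+\frac{2\|v_l\|_\infty}{\sqrt N}\Big).
\]
Now let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Energy and entropy}

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{The pluricomplex energy}

For $v\in C^0(X)$, let $Pv$ be the largest $\theta$-psh function below $v$, and put $u_\theta:=P0$. A $\theta$-psh function $u$ has \emph{minimal singularities} if $u=u_\theta+O(1)$; every $Pv$ does. For such $u$ one sets, using non-pluripolar products \cite{BEGZ},
\[
\MA(u):=\frac{\theta_u^n}{\vol(L)}\in\cP(X),\qquad
\cE(u):=\frac1{(n+1)\vol(L)}\sum_{j=0}^n\int_X(u-u_\theta)\,\theta_u^j\wedge\theta_{u_\theta}^{n-j}.
\]
The functional $\cE$ is non-decreasing and concave, with differential $\MA$, and satisfies $\cE(u+c)=\cE(u)+c$ for $c\in\R$ \cite{BB}. The pluricomplex energy is
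\begin{equation}\label{eq:E}
E(\mu):=\sup\{\cE(u)-\pair{u}{\mu}:\ u\text{ has minimal singularities}\}.
\end{equation}
By \cite[Theorem A and Section 4]{BBGZ}, it equals $\cE(u_\mu)-\pair{u_\mu}{\mu}$ if $\mu$ has a finite energy potential $u_\mu$, and is infinite otherwise. This is the description adopted in \cite{B25}; we only use \eqref{eq:E}.

The supremum in \eqref{eq:E} may be restricted to $u\in\cU$, and then $\cE(u)\le\cE(u_\theta)=0$. Hence $E(\mu)\le C_\mu<\infty$ when $\mu$ is tame. Putting $\cF(v):=\cE(Pv)$, we also have
\begin{equation}\label{eq:dual}
E(\mu)=\sup_{v\in C^0(X)}\big(\cF(v)-\pair{v}{\mu}\big).
\end{equation}
Indeed, the inequality $\ge$ follows from $Pv\le v$. For the converse, let continuous functions $v_j$ decrease to $u$, and note that $\cF(v_j)\ge\cE(u)$ and $\pair{v_j}{\mu}\to\pair{u}{\mu}$. By \eqref{eq:dual}, $E$ is convex and lower semicontinuous (lsc), and $E\ge\cF(0)=0$.

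\subsubsection{Weighted transfinite diameters}

The measure $\mu_0$ has the \emph{Bernstein--Markov property}: for each $\eta>0$ there is $c_\eta>0$ such that
\[
\int_X\|s\|^2d\mu_0\ge c_\eta\exp(-k\eta)\sup_X\|s\|^2\qquad\text{for all $k$ and all }s\in H^0(X,kL).
\]
To see this, note that $u\mapsto\pair{(u+\eta)_+}{\mu_0}$ is continuous on $\cU$. It is positive, since the supremum of $u$ equals its essential supremum and the density of $\mu_0$ is positive almost everywhere. By compactness, $\mu_0\{u>-\eta\}\ge c_\eta>0$ for all $u\in\cU$. Now take $u=k^{-1}\log\|s\|^2$ with $\sup_X\|s\|=1$.

We may therefore apply the following theorem. It is stated in \cite{BB} for reference measures of mass one, but rescaling $dV$ only changes $E^{(N)}$ by a constant of order $1/k$.

\begin{thm}[{\cite[Theorem B and Corollary A]{BB}}]\label{thm:BB}
The functional $\cF$ is concave, continuous and Gateaux differentiable on $C^0(X)$, with differential $\nu_v:=\MA(Pv)$ at $v$. For every $v\in C^0(X)$,
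\begin{equation}\label{eq:BB}
\lim_{N\to\infty}\min_{X^N}\big(E^{(N)}+\pair{v}{\delta_N}\big)=\cF(v).
\end{equation}
\end{thm}

By concavity, the supremum in \eqref{eq:dual} for $\mu=\nu_v$ is attained at $v$. Thus
\begin{equation}\label{eq:Enu}
E(\nu_v)=\cF(v)-\pair{v}{\nu_v},\qquad\text{and in particular}\quad E(\nu_0)=0.
\end{equation}

\subsubsection{Sanov's theorem}

The functional $D:\cP(X)\to[0,\infty]$ is lsc and convex, is strictly convex where it is finite, and vanishes only at $\mu_0$. For every closed set $W\subset\cP(X)$,
\begin{equation}\label{eq:sanov}
\limsup_{N\to\infty}\frac1N\log\mu_0^{\otimes N}\{\delta_N\in W\}\le-\inf_WD.
\end{equation}
See \cite[Section 6.2]{DZ}.

\subsection{Properties of the energy}

\begin{lem}\label{lem:gamma}
Let $\mu\in\cP(X)$.
\begin{enumerate}
\item If $\delta_N(x^{(N)})\to\mu$ along a subsequence, then $\liminf E^{(N)}(x^{(N)})\ge E(\mu)$ along that subsequence.
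\item If $E(\mu)<\infty$, there are $x^{(N)}\in X^N$ with $\delta_N(x^{(N)})\to\mu$ and $\limsup E^{(N)}(x^{(N)})\le E(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:BB}, the lower limit in (1) is at least $\cF(v)-\pair{v}{\mu}$ for every $v$. So (1) follows from \eqref{eq:dual}.

For (2), assume first that $\mu=\nu_v$. Let $x^{(N)}$ be a weighted Fekete configuration, that is, a minimizer in \eqref{eq:BB}, and let $\nu$ be a limit point of $\delta_N(x^{(N)})$. Using $x^{(N)}$ as a competitor for the weight $v+f$ gives $\cF(v+f)\le\cF(v)+\pair{f}{\nu}$ for all $f\in C^0(X)$. As $\cF$ is differentiable, $\nu=\nu_v$. Hence $\delta_N(x^{(N)})\to\nu_v$, and $E^{(N)}(x^{(N)})\to E(\nu_v)$ by \eqref{eq:BB} and \eqref{eq:Enu}.

By a diagonal argument, it remains to approximate a general $\mu$ by measures $\nu_v$ with $E(\nu_v)\le E(\mu)$. Let $f_1,f_2,\dots$ be dense in $C^0(X)$. Given $m$, consider the function
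\[
\R^m\ni t\longmapsto\cF(v)-\pair{v}{\mu}-\frac{|t|^2}{2m},\qquad v:=\sum_{i=1}^mt_if_i .
\]
It is continuous, vanishes at $0$ and is at most $E(\mu)-|t|^2/2m$. So it attains its maximum at a point with $|t|^2\le2mE(\mu)$. At this point $\pair{f_i}{\nu_v-\mu}=t_i/m$ for $i\le m$. Since $|t|/m\to0$, the resulting measures $\nu_v$ tend to $\mu$ as $m\to\infty$. Moreover $\pair{v}{\nu_v-\mu}=|t|^2/m\ge0$, so \eqref{eq:Enu} gives $E(\nu_v)\le\cF(v)-\pair{v}{\mu}\le E(\mu)$.
\end{proof}

\begin{lem}\label{lem:approx}
\leavevmode
\begin{enumerate}
\item If $\mu=f\mu_0\in\cP(X)$, there are bounded probability densities $f_j$ with $E(f_j\mu_0)\to E(\mu)$ and, when $D(\mu)<\infty$, also $D(f_j\mu_0)\to D(\mu)$.
\item For every $e>0$ there is $\nu\in\cP(X)$ with $E(\nu)<e$ and $D(\nu)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $f_j:=\min(f,j)+c_j$, where $c_j:=\int_X(f-j)_+\,d\mu_0\to0$. Then $f_j\to f$ almost everywhere and $f_j\le f+c_j\le f+1$. By dominated convergence, $f_j\mu_0\to\mu$, and $D(f_j\mu_0)\to D(\mu)$ if $D(\mu)<\infty$. For $u\in\cU$ we have $\pair{-u}{f_j\mu_0}\le\pair{-u}{\mu}+c_jC_{\mu_0}$, by \eqref{eq:Cmu}. Hence $E(f_j\mu_0)\le E(\mu)+c_jC_{\mu_0}$, and the energies converge because $E$ is lsc.

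(2) Write the measure $\nu_0$ of \eqref{eq:Enu} as a finite sum of positive measures, each compactly supported in a coordinate ball on which $\theta$ has a smooth potential $\phi$. Convolve each piece with a radial mollifier of small radius $r$, and let $\tilde\nu\in\cP(X)$ be the sum of the results. The submean inequality for the plurisubharmonic functions $u+\phi$ gives $\pair{u}{\tilde\nu}\ge\pair{u}{\nu_0}-Cr$ for all $u\in\PSH(X,\theta)$, with $C$ independent of $u$ and $r$. Thus $E(\tilde\nu)\le Cr<e$ for small $r$. Since $\tilde\nu$ is absolutely continuous with respect to $\mu_0$, we conclude by applying (1) to it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lln}}

We have seen that $E(\mu)<\infty$. Applying Proposition \ref{prop:replace} to the configurations of Lemma \ref{lem:gamma}(2) yields
\begin{equation}\label{eq:mean}
\limsup_{N\to\infty}\int_{X^N}\big(E^{(N)}-E(\mu)\big)\,d\mu^{\otimes N}\le0.
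\end{equation}
Given $\eta>0$, choose $v\in C^0(X)$ with $\cF(v)-\pair{v}{\mu}>E(\mu)-\eta$. For large $N$, \eqref{eq:BB} gives
\[
E^{(N)}-E(\mu)\ge-\eta-\pair{v}{\delta_N-\mu}\qquad\text{on }X^N.
\]
So the negative part of $E^{(N)}-E(\mu)$ has $\mu^{\otimes N}$-integral at most $\eta+\|v\|_\infty/\sqrt N$. As $\eta$ is arbitrary, this integral tends to $0$. By \eqref{eq:mean}, so does the integral of the positive part. \qed

\section{The low energy region}

\subsection{The maximum entropy measure}

\begin{lem}\label{lem:max}
For $e\in\,]0,e_0]$, the functional $D$ has a unique minimizer $\mu^e$ on $\{E\le e\}$, and $D(\mu^e)<\infty$ and $E(\mu^e)=e$. Consequently, $\mu^e$ is the unique maximum entropy measure of energy $e$.
\end{lem}

\begin{proof}
The set $\{E\le e\}$ is compact and convex, and $D$ is finite somewhere on it by Lemma \ref{lem:approx}(2). Lower semicontinuity and strict convexity give a unique minimizer $\mu^e$. Suppose that $E(\mu^e)<e$. Then $\mu^e\ne\mu_0$, so $D(\mu^e)>0$. Since $E$ is convex and $e_0<\infty$, the measure $(1-t)\mu^e+t\mu_0$ lies in $\{E\le e\}$ for small $t>0$. But $D$ is at most $(1-t)D(\mu^e)$ at this measure, a contradiction.
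\end{proof}

\subsection{The volume of energy shells}

\begin{prop}\label{prop:volume}
\leavevmode
\begin{enumerate}
\item If $I\subset\R$ is an open interval and $\mu\in\cP(X)$ satisfies $E(\mu)\in I$, then
\[
\liminf_{N\to\infty}\frac1N\log\mu_0^{\otimes N}\{E^{(N)}\in I\}\ge-D(\mu).
\]
\item If $K\subset\cP(X)$ is closed and $e\in\R$, then
\[
\limsup_{N\to\infty}\frac1N\log\mu_0^{\otimes N}\{E^{(N)}\le e,\ \delta_N\in K\}\le-\inf_{K\cap\{E\le e\}}D,
\]
where the infimum over the empty set is $\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $D(\mu)<\infty$ and then, by Lemma \ref{lem:approx}(1), that $\mu=f\mu_0$ with $f$ bounded. In particular $\mu$ is tame and $\log f\in L^1(\mu)$. For $\eta>0$, let
\[
A_N:=\Big\{x\in X^N:\ E^{(N)}(x)\in I,\quad\frac1N\sum_{i=1}^N\log f(x_i)\le D(\mu)+\eta\Big\}.
\]
By Theorem \ref{thm:lln} and the ordinary law of large numbers, $\mu^{\otimes N}(A_N)\to1$. On the other hand,
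\[
\mu^{\otimes N}(A_N)=\int_{A_N}\prod_{i=1}^Nf(x_i)\,d\mu_0^{\otimes N}\le\exp\big(N(D(\mu)+\eta)\big)\,\mu_0^{\otimes N}\{E^{(N)}\in I\}.
\]
Letting $N\to\infty$ and then $\eta\to0$ proves (1).

(2) Let $b$ be a real number smaller than the infimum. The compact sets $K\cap\{E\le e\}$ and $\{D\le b\}$ are disjoint, so the first has a closed neighborhood $W$, possibly empty, on which $D>b$. For large $N$, the conditions $E^{(N)}(x)\le e$ and $\delta_N(x)\in K$ force $\delta_N(x)\in W$. Otherwise, by compactness and Lemma \ref{lem:gamma}(1), a sequence of empirical measures outside $W$ would converge to a point of $K\cap\{E\le e\}$. By \eqref{eq:sanov}, the upper limit is therefore at most $-b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mu^e$ be given by Lemma \ref{lem:max} and put $I:=\,]e-\epsilon,e[$. In view of \eqref{eq:S}, formula \eqref{eq:vol} says that
\begin{equation}\label{eq:vol2}
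\lim_{N\to\infty}\frac1N\log\mu_0^{\otimes N}\{E^{(N)}\in I\}=-D(\mu^e).
\end{equation}
The upper bound is Proposition \ref{prop:volume}(2) with $K=\cP(X)$. For the lower bound, take $\nu$ from Lemma \ref{lem:approx}(2) and set $\lambda_t:=(1-t)\mu^e+t\nu$. For small $t>0$ we have $E(\lambda_t)<e$ by convexity, and $E(\lambda_t)>e-\epsilon$ by lower semicontinuity. Proposition \ref{prop:volume}(1) shows that the lower limit is at least
\[
-D(\lambda_t)\ge-(1-t)D(\mu^e)-tD(\nu).
\]
Letting $t\to0$ proves \eqref{eq:vol2}.

Next, take $K:=\{d(\cdot,\mu^e)\ge\delta\}$. The compact set $K\cap\{E\le e\}$ does not contain $\mu^e$. As $D$ is lsc, its infimum over this set is strictly larger than $D(\mu^e)$, by Lemma \ref{lem:max}. Proposition \ref{prop:volume}(2) and \eqref{eq:vol2} now give
\[
\limsup_{N\to\infty}\frac1N\log\mu^{(N)}_I\{\delta_N\in K\}\le D(\mu^e)-\inf_{K\cap\{E\le e\}}D<0.
\]
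This is \eqref{eq:exp} for large $N$. The finitely many remaining $N$ for which $\mu_I^{(N)}$ is defined are covered by increasing $C$. \qed

\begin{rem}
Proposition \ref{prop:volume}(1) is not restricted to low energies. It gives
\[
\liminf_{N\to\infty}\frac1N\log\int_{\{e<E^{(N)}<e+\epsilon\}}dV^{\otimes N}\ge\sup_{e<e'<e+\epsilon}S(e')
\]
for every $e$. In the Fano setting of \cite[Conjecture 1.6]{B25}, where $S$ is continuous by \cite[Theorem 1.4]{B25} and the discussion following it, this is the lower bound in the conjectured volume asymptotics. Our method does not give the upper bound.
\end{rem}

\subsection{Proof of Theorem \ref{thm:var}}

This is the only place where Monge--Amp\`ere equations are solved. We use the following result (see \cite{BEGZ} and, for this formulation, \cite[Theorem A]{DDL}; if $X$ is not K\"ahler, apply it on a projective modification). Every tame probability measure equals $\MA(u)$ for some $u$ with minimal singularities, unique up to a constant. Moreover, for $\beta>0$ there is a unique $u_\beta$ with minimal singularities such that
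\begin{equation}\label{eq:MA}
\MA(u_\beta)=\exp(\beta u_\beta)\,\mu_0 .
\end{equation}
For $\beta=0$, fix any such solution $u_0$. The solution of \eqref{eq:KE} is $\theta_{u_\beta}$, and $\mu_\beta$ is the tame measure \eqref{eq:MA}.

We first recall the standard argument showing that $\mu_\beta$ is the unique maximizer of $S-\beta E$ on $\{E<\infty\}$. By concavity of $\cE$, the supremum \eqref{eq:E} for $\mu_\beta$ is attained at $u_\beta$. If $E(\mu)$ and $D(\mu)$ are finite, then \eqref{eq:E} and Jensen's inequality give
\[
\beta E(\mu)+D(\mu)\ge\beta\cE(u_\beta)+\int_X\log\frac{d\mu}{d\mu_\beta}\,d\mu\ge\beta\cE(u_\beta),
\]
with equality throughout exactly when $\mu=\mu_\beta$, as claimed.

Next, $\beta\mapsto\mu_\beta$ is injective. Indeed, suppose that $\mu_\beta=\mu_{\beta'}$ with $\beta\ne\beta'$. Then $u_\beta-u_{\beta'}$ is constant and $\beta u_\beta=\beta'u_{\beta'}$ almost everywhere, so $u_\beta$ is constant. This forces $\mu_\beta=\mu_0$ and $u_\theta=0$, whence $e_0=\cE(0)=0$, which was excluded.

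Now put $s(e):=\max\{S(\mu):E(\mu)\le e\}$ for $e>0$. This function is finite and non-decreasing, and it is concave because $E$ and $D$ are convex. It equals $S(e)$ on $]0,e_0]$, by Lemma \ref{lem:max}, and is constant on $[e_0,\infty[$. Its superdifferential $\partial s(e)$ is a non-empty subset of $[0,\infty[$. For $e\in\,]0,e_0]$ and $\beta\ge0$, the definition of $s$ and the equality $E(\mu^e)=e$ give
\begin{equation}\label{eq:equiv}
\beta\in\partial s(e)\iff\mu^e\text{ maximizes }S-\beta E\iff\mu^e=\mu_\beta .
\end{equation}
By injectivity, $\partial s(e)$ is a single point $\beta(e)$. Hence $s$ is $C^1$, $\beta(e_0)=0$ and $\mu^e=\mu_{\beta(e)}$. Since $e=E(\mu_{\beta(e)})$, the non-increasing function $\beta(e)$ is injective on $]0,e_0]$. So $S$ is strictly concave and strictly increasing there. The middle condition in \eqref{eq:equiv} shows that $S(e')\le S(e)+\beta(e)(e'-e)$ for all $e'\in\R$, so $S$ agrees with its concave envelope at $e$.

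It remains to show that $\beta(e)\to\infty$ as $e\to0$. If not, there is $b>0$ such that $s(e)-be$ is strictly decreasing on $]0,\infty[$. As $\mu_b$ maximizes $S-bE$, this forces $E(\mu_b)=0$. But then $\mu_b$ also maximizes $S-\beta E$ for every $\beta>b$, contradicting the injectivity of $\beta\mapsto\mu_\beta$. \qed

\end{document}
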